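\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,enumerate,fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\cO}{\mathcal O}
\newcommand{\M}{\mathcal M}
\newcommand{\cF}{\mathcal F}
\newcommand{\cN}{\mathcal N}
\newcommand{\Col}{\mathcal C}
\newcommand{\J}{\overline J}
\newcommand{\red}{\mathrm{red}}
\newcommand{\sHom}{\mathcal Hom}
\newcommand{\sExt}{\mathcal Ext}
\newcommand{\sEnd}{\mathcal End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
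\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Fitt}{Fitt}
\DeclareMathOperator{\Quot}{Quot}

\title{Fine compactified Jacobians of non-reduced curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study fine compactified Jacobians of a possibly non-reduced curve on an arbitrary smooth projective surface, in any characteristic. When the multiple components have non-negative self-intersection, we find all the irreducible components and their dimensions, and we count them by a closed formula which does not involve the polarization. This independence already fails for self-intersection $-1$. Leaving aside multiples of a curve of self-intersection zero, we determine when these compactified Jacobians are equidimensional, and show that they are then locally complete intersections with trivial dualizing sheaf.
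\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection*{Aim and motivation}

Let $X$ be a connected reduced projective curve with locally planar singularities. Melo, Rapagnetta and Viviani proved in \cite[Thm.~A]{MRV} that each fine compactified Jacobian $\J_X(q)$ is a connected locally complete intersection of dimension $p_a(X)$ with trivial dualizing sheaf, smooth exactly at the line bundles. They also proved that its number of irreducible components is the complexity $c(X)$, whatever the polarization $q$. Fava, Pagani and Viviani \cite{FPV} have since treated a larger class of stability conditions, again on reduced curves.

These curves are exactly the connected reduced divisors on smooth projective surfaces. Our purpose is to allow arbitrary effective divisors.

Most of what is known in this direction concerns multiples of one smooth curve. Double curves were studied by Chen--Kass \cite{CK} and Savarese \cite{Sav}. For a multiple of a curve of genus at least two in its cotangent bundle, the compactified Jacobian is the global nilpotent cone. Its components were counted by Schiffmann \cite{Sch} and Mellit \cite{Mel}, and described by Bozec \cite{Boz}; see also \cite{Ser}. On an arbitrary surface, Yuan \cite{Yua} bounded the dimension of the stack of sheaves on a multiple of any integral curve.

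We impose nothing on the canonical class $K$ of the surface, nor on the singularities of $X_{\red}$. The main difficulty arises when $K$ is positive on a multiple component. The groups $\Ext^2$ between Harder--Narasimhan factors need not vanish, so the usual recursion is unavailable, and the compactified Jacobian has components of several dimensions.

\subsection*{Our results}

Let $X=\sum_i m_iC_i$ be an effective divisor on a smooth projective surface $S$. The component $C_i$ is \emph{multiple} if $m_i\geq2$. A \emph{polarization} is a tuple $q=(q_i)$ of rational numbers with $q_X\in\Z$, where $q_Y:=\sum y_iq_i$ for $Y=\sum y_iC_i$. It is \emph{general} if $q_Y\notin\Z$ for $0<Y<X$. In that case the $q$-stable sheaves with Fitting support $X$ form a projective scheme $\J_X(q)$, the \emph{fine compactified Jacobian} (see Section~\ref{S:jac}).

The stalk of such a sheaf at the generic point of $C_i$ is a sum of cyclic modules, whose lengths form a partition $\lambda^i=(\lambda^i_1\geq\lambda^i_2\geq\cdots)$ of $m_i$. We call $\lambda=(\lambda^i)$ the \emph{type} of the sheaf, and we set
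$$X_j:=\sum_i\lambda^i_jC_i,\qquad \delta_\lambda:=\sum_j(j-1)\,K\cdot X_j .$$
A type is \emph{admissible} if $\lambda^i=(m_i)$ whenever $K\cdot C_i<0$.

Let $\Col_\lambda$ be the set of \emph{columns} $(i,a)$, with $1\leq a\leq\lambda^i_1$. The \emph{height} of $(i,a)$ is $h(i,a):=\#\{j:\lambda^i_j\geq a\}$. Let $\Gamma_\lambda$ be the graph with vertex set $\Col_\lambda$ in which distinct columns $(i,a)$ and $(i',a')$, of heights $h$ and $h'$, are joined by $\min(h,h')\,C_i\cdot C_{i'}$ edges.

The columns with given $i$ and given height $h$ form a \emph{block} $v=(i,h)$ of size $n_v=\lambda^i_h-\lambda^i_{h+1}$. Empty blocks are discarded. The group $W_\lambda:=\prod_v\mathfrak S_{n_v}$ acts on $\Gamma_\lambda$. Let $\tau_\lambda$ be the number of spanning trees of the graph obtained by collapsing each block to a vertex, and put $b_v:=C_i\cdot(X_1+\dots+X_h)$. Define
\begin{equation}\label{E:c}
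c_\lambda(X):=\frac{\tau_\lambda}{\prod_vn_v^2}\sum_{d\,\mid\,\gcd(n_v)}(-1)^{(d-1)K\cdot X/d}\,\mu(d)\prod_v\binom{(b_v+n_v)/d-1}{n_v/d-1},
\end{equation}
where $\mu$ is the M\"obius function. Our main result concerns curves satisfying
$$\underline{\text{Condition }(\dagger)}:\quad C^2\geq0\ \text{ and }\ C\cdot X>0\ \text{ for every multiple component $C$ of $X$.}$$
For $X$ connected, the second inequality only serves to exclude $X=mC$ with $C^2=0$.

\begin{thmA}
Let $X$ be a connected curve on a smooth projective surface, satisfying $(\dagger)$, and let $q$ be a general polarization.
\begin{enumerate}[(i)]
\item The types of the general sheaves of the irreducible components of $\J_X(q)$ are exactly the admissible types. A component of type $\lambda$ has dimension $p_a(X)+\delta_\lambda$.
\item For $\lambda$ admissible, the components of type $\lambda$ correspond to the $W_\lambda$-orbits of components of a fine compactified Jacobian of a nodal curve with dual graph $\Gamma_\lambda$. There are $c_\lambda(X)$ of them. In particular, the number of components of each dimension depends neither on $q$ nor on the Euler characteristic $q_X$.
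\item $\J_X(q)$ is equidimensional if and only if $K\cdot C\leq0$ for every multiple component $C$. In that case it is a locally complete intersection of dimension $p_a(X)$, its dualizing sheaf is trivial, and its smooth locus is the locus of line bundles on $X$.
\end{enumerate}
\end{thmA}

If $X$ is reduced, then $(\dagger)$ is vacuous, there is one type, and $c_\lambda(X)=c(X)$. We recover \cite[Thm.~A]{MRV}, apart from connectedness and the bound on the embedding dimension, which we do not address. The count for reduced nodal curves is an input to our proof.

The bound $C^2\geq0$ cannot be lowered: Example~\ref{Ex:sharp} has one multiple component, with $C^2=-1$, and its number of irreducible components depends on $q$.

Theorem A rests on two results which do not need $(\dagger)$. For $e\in\Z^{\Col_\lambda}$ and $A\subseteq\Col_\lambda$, set
$$\chi_e(A):=\sum_{c\in A}e_c-\#\{\text{edges of $\Gamma_\lambda$ with both ends in $A$}\},\qquad q_A:=\sum_{(i,a)\in A}h(i,a)\,q_i .$$
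Here negative numbers of edges are allowed. We say that $e$ is \emph{dominant} if $e_{i,a}\leq e_{i,a+1}$ whenever these two columns lie in the same block. Let $\M_X$ be the stack of pure sheaves with Fitting support $X$, and let $\M^\lambda_X$ be the locus of sheaves of type $\lambda$.

\begin{thmB}
Let $X$ be any curve on a smooth projective surface.
\begin{enumerate}[(i)]
\item $\M_X^\lambda$ has pure dimension $p_a(X)-1+\delta_\lambda$. Its irreducible components $Z_{\lambda,e}$ are indexed by the dominant vectors $e$, and the sheaves in $Z_{\lambda,e}$ have Euler characteristic $\chi_e(\Col_\lambda)$.
\item If no multiple component is a smooth rational curve of self-intersection $-1$, the irreducible components of $\M_X$ are the closures of the $Z_{\lambda,e}$ with $\lambda$ admissible.
\end{enumerate}
\end{thmB}

The upper bound on the dimension in (i) is due to Yuan \cite[Thm.~4.1]{Yua}. The case $X=mC$, $\lambda=(1^m)$ is Rego's theorem on torsion-free sheaves of higher rank \cite{Reg}. Luan \cite{Lua} found the components of the Hilbert schemes of points of non-reduced plane curves. Our proof of purity adapts an argument of Spaltenstein \cite{Spa} and Kazhdan--Lusztig \cite[\S4]{KL}.

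\begin{thmC}
Let $X$ be any curve on a smooth projective surface and $q$ any polarization. Assume that $p_a(C_i)\geq1$ whenever $\lambda^i$ has more than one part. Then $Z_{\lambda,e}$ contains a $q$-semistable sheaf if and only if
\begin{equation}\label{E:ineq}
\chi_e(A)\geq q_A\ \text{ for all }A\subseteq\Col_\lambda,\ \text{ with equality for }A=\Col_\lambda .
\end{equation}
\end{thmC}

For the global nilpotent cone this is Bozec's criterion \cite{Boz}. He deduces it from the results of \cite{BGGH} on chains of bundles, which require stability parameters at least $2g-2$. We borrow from these papers the ideas of passing to a chain and of moving the parameters to a wall. We replace their homological input by a construction of stable bundles which works on every integral curve of positive arithmetic genus.

Together, Theorems B and C list the components of the semistable locus for every polarization, unless some multiple component is a smooth rational curve of negative self-intersection. We do not treat that case.

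\subsection*{Outline of the paper}
Section~\ref{S:jac} introduces the moduli spaces, and Section~\ref{S:def} studies their local structure. Theorems B, C and A are proved in Sections~\ref{S:type}, \ref{S:stab} and \ref{S:count}. Section~\ref{S:ex} contains examples.

\subsection*{Notations}
We work over an algebraically closed field $k$ of any characteristic, and fix an ample line bundle $\cO(1)$ on $S$. A \textbf{curve} is a non-zero effective divisor on $S$, and $p_a(X)=1+X\cdot(X+K)/2$.

A \textbf{pure sheaf} is a coherent sheaf on $S$, pure of dimension one. It has a two-term locally free resolution, whose determinant defines its \textbf{Fitting support} $[F]$. The same holds in flat families. We have $\chi(F,G)=-[F]\cdot[G]$. We write $F_Y$ for the largest pure quotient of $F|_Y$.

Loci in a stack carry the reduced structure. The \textbf{slope} of a sheaf on an integral curve is its Euler characteristic divided by its rank.

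\section{Fine compactified Jacobians}\label{S:jac}

In this section we construct $\J_X(q)$ and recall what we need about nodal curves.

The objects of $\M_X$ over a scheme $T$ are the $T$-flat families of pure sheaves with Fitting support $X\times T$. Put $\theta(G):=\chi(G)-q_{[G]}$. A sheaf $F\in\M_X$ is \emph{$q$-semistable} if $\theta(F)=0$ and $\theta(G)\leq0$ for all $G\subseteq F$. If $q$ is general, the inequality is strict for $0\neq G\subsetneq F$, that is, $F$ is stable.

\begin{prop}
If $q$ is general, the open substack of $q$-semistable sheaves in $\M_X$ is $\J_X(q)\times B\Gm$ for a projective scheme $\J_X(q)$.
\end{prop}

\begin{proof}
A sheaf is annihilated by its Fitting ideal, so $\M_X$ is a closed substack of the stack of pure sheaves on $X$. There are line bundles on $X$ of every multidegree, and tensoring with them translates $q$. So we may assume that all $q_i>0$. Then $q$-semistability is slope semistability for an ample line bundle of multidegree proportional to $q$. By the existence of projective moduli spaces of semistable sheaves \cite{Sim,Lan}, our stack is a $\Gm$-gerbe over a projective scheme.

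For $L\in\Pic X$, the line bundle $\det R\Gamma(F\otimes L)$ on this gerbe has weight $q_X+\sum m_i\deg L|_{C_i}$. Since $q$ is general, $q_X$ and the $m_i$ have no common factor. Hence there is a line bundle of weight one, and the gerbe is trivial.
\end{proof}

\begin{remark}
For $X$ reduced, $\M_X$ is the stack of torsion-free sheaves of rank one on $X$. Indeed, the Fitting support of a family of such sheaves agrees with $X\times T$ away from the singular points of $X$, hence everywhere. A polarization which is general in the sense of \cite{MRV} can be perturbed to one which is general in our sense without changing the stable sheaves. So we obtain the same schemes $\J_X(q)$.
\end{remark}

For a connected graph $\Gamma$ without loops and with vertex set $V$, define $\chi_e(A)$ as in the introduction. Let $\Lambda_\Gamma\subset\Z^V$ be the image of the Laplacian. Its index in the lattice of vectors of sum zero is the number $\tau(\Gamma)$ of spanning trees.

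\begin{fact}[{Oda--Seshadri, Melo--Viviani; see \cite{OS,MV} and \cite[\S5.1]{MRV}}]\label{F:nodal}
Let $q\in\Q^V$ be such that $q_A=\sum_{v\in A}q_v$ is an integer exactly for $A=\emptyset,V$. The vectors $e\in\Z^V$ with $\chi_e(V)=q_V$ and $\chi_e(A)\geq q_A$ for all $A$ form a system of representatives of $\{e:\chi_e(V)=q_V\}$ modulo $\Lambda_\Gamma$. They index the irreducible components of the fine compactified Jacobian, with polarization $q$, of a nodal curve with dual graph $\Gamma$.
\end{fact}

\section{Deformation theory}\label{S:def}

This section supplies the local part of Theorem A, together with a lower bound for the dimension which is needed for Theorem B. No smoothing of $X$ is used.

\begin{fact}[Ducrot \cite{Duc}]\label{F:cube}
Let $f:P\to T$ be a flat projective morphism of noetherian schemes, of relative dimension $n$, and let $L_1,\dots,L_{n+2}\in\Pic P$. Then $\det Rf_*\prod_j([L_j]-1)$ is trivial.
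\end{fact}

\begin{lemma}\label{L:det}
Let $\cF\in\M_X(T)$, with $T$ of finite type, and let $f:S\times T\to T$ be the projection. Then $\det Rf_*R\sHom(\cF,\cF)$ is trivial.
\end{lemma}

\begin{proof}
Write $D=\det Rf_*$ and $[\cF]=o+\xi$ in $K^0(S\times T)$, where $o=1-[\cO(-X)]$. The class $\xi$ has rank zero and trivial determinant. Serre duality gives $D(\alpha^\vee)=D(\alpha\,\omega_S)^{-1}$, so
$$D([\cF]^\vee[\cF])=D(o^\vee o)\otimes D\big(\xi\,o^\vee(1-\omega_S)\big)\otimes D(\xi^\vee\xi).$$
The first factor is trivial because $o$ comes from $S$.

Let $p:P\to S\times T$ be a tower of projective bundles, of relative dimension $r$, on which both terms of a resolution of $\cF$ have complete flags. Let $I$ be the augmentation ideal of $\Z[\Pic P]$. Since $I/I^2=\Pic P$, the classes $p^*\xi$ and $p^*\xi^\vee$ come from $I^2$. So if $\alpha$ is the argument of one of the last two factors, then $p^*\alpha$ comes from $I^4$.

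On a $\PP^s$-bundle the class $(1-[\cO(-1)])^s$ pushes forward to $1$. Hence $p_*\beta=1$ for some $\beta\in I^r$. Then $D(\alpha)=\det R(fp)_*(p^*\alpha\cdot\beta)$ is trivial by Fact~\ref{F:cube}, as $fp$ has relative dimension $r+2$.
\end{proof}

\begin{prop}\label{P:def}
Assume that
\begin{equation}\label{E:pos}
Y\cdot(X-Y-K)>0\quad\text{for all }\ 0<Y\leq X-X_{\red}.
\end{equation}
\begin{enumerate}[(i)]
\item Every irreducible component of $\M_X$ has dimension at least $p_a(X)-1$.
\item Suppose that $\dim\M_X=p_a(X)-1$ and that $X\cdot C\geq0$ for all multiple components $C$. Then $\M_X$ is a locally complete intersection, smooth exactly at the line bundles, and $\J_X(q)$ has trivial dualizing sheaf for every general $q$.
\end{enumerate}
\end{prop}

\begin{proof}
We use derived stacks \cite{TVa,TVe}. Let $\mathcal P$ be the stack of perfect complexes of rank $0$ and amplitude $[-1,0]$. It is smooth, with the spaces of square matrices as an atlas. The determinant line bundle is canonically trivial on the dense locus of acyclic complexes. On each chart this trivialization extends to the section given by the determinant of the matrix. We get a morphism $\mathcal P\to[\mathbb A^1/\Gm]$.

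Let $\mathbf M$ be the derived fibre of $\mathrm{Map}(S,\mathcal P)\to\mathrm{Map}(S,[\mathbb A^1/\Gm])$ over the divisor $X$. Its truncation is $\M_X$. Its tangent complex at $F$ is $R\Gamma(S,\mathcal T)$, where
$$\mathcal T=\mathrm{fibre}\big(R\sHom(F,F)[1]\longrightarrow\cO_X(X)\big).$$
If $F$ is locally the cokernel of a matrix $A$, the map $\sExt^1(F,F)\to\cO_X(X)$ is the derivative of the determinant, $B\mapsto\mathrm{tr}(\mathrm{adj}(A)B)$. So the top cohomology sheaf of $\mathcal T$ is $\mathcal H^1(\mathcal T)=\cO_Z(X)$, where $Z\subseteq X$ is defined by $\Fitt_1(F)$. All the cohomology sheaves are supported on a curve. Hence
$$H^2(\mathcal T)=H^1(\cO_Z(X)),\qquad H^1(\mathcal T)\twoheadrightarrow H^0(\cO_Z(X)).$$
If $F$ has type $\lambda$, the divisorial part of $Z$ is $X-X_1\leq X-X_{\red}$.

\underline{Claim:} $H^1(\cO_Y(X))=0$ for $0\leq Y\leq X-X_{\red}$.

Take a minimal counterexample $Y$. By duality, $\cO_Y(K+Y-X)$ has a non-zero section. If its restriction to a component $C$ were zero, it would be a section of $\cO_{Y-C}(K+Y-C-X)$, against minimality. So $K+Y-X$ has non-negative degree on all components of $Y$. This contradicts \eqref{E:pos} and proves the Claim.

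Thus $H^2(\mathcal T)=0$, and $\mathbf M$ is quasi-smooth of virtual dimension $X^2-\chi(\cO_X(X))=p_a(X)-1$. In other words, it is smooth-locally a derived zero locus in a smooth scheme, with this expected dimension. Part (i) follows.

In case (ii) the local equations form a regular sequence. So $\mathbf M=\M_X$ is a locally complete intersection, and it is smooth at $F$ if and only if $H^1(\mathcal T)=0$. If $F$ is a line bundle on $X$, then $\mathcal T=\cO_X[1]$ and $H^1(\mathcal T)=0$. Otherwise $Z\neq\emptyset$. Then either $\cO_Z$ has a non-zero subsheaf of finite length, or $Z$ is a divisor and
$$2\chi(\cO_Z(X))=X\cdot Z+Z\cdot(X-Z-K)>0.$$
In both cases $H^0(\cO_Z(X))\neq0$, so $F$ is a singular point.

Finally, the dualizing sheaf of $\J_X(q)$ is the determinant of its cotangent complex. By the description of $\mathcal T$, this is $\det Rf_*R\sHom(\cF,\cF)$ up to a constant factor, for a universal sheaf $\cF$. It is trivial by Lemma~\ref{L:det}.
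\end{proof}

\section{Sheaves of a given type}\label{S:type}

Here we prove Theorem B. Fix a type $\lambda$ and put
$$E_\lambda:=\bigoplus_j\cO_{X_j},\qquad d_\lambda:=p_a(X)-1+\delta_\lambda .$$
For $j\leq l$ we have $\sHom(\cO_{X_j},\cO_{X_l})=\cO_{X_l}$ and $\sHom(\cO_{X_l},\cO_{X_j})=\cO_{X_l}(X_l-X_j)$. Riemann--Roch then gives $\chi(\sEnd\,E_\lambda)=-d_\lambda$.

A sheaf $F$ of type $\lambda$ is \emph{split} at $p$ if $F_p\cong(E_\lambda)_p$. This holds at all but finitely many points. We call $F$ \emph{tame} if it is split at every point of the singular locus $\Sigma$ of $X_{\red}$.

\begin{lemma}\label{L:open}
The numbers $\sum_{l>j}\lambda^i_l$ are upper semicontinuous on $\M_X$, so $\M_X^\lambda$ is locally closed. The set of pairs $(F,p)$ with $F$ split at $p$ is open in $\M^\lambda_X\times X$.
\end{lemma}

\begin{proof}
The number in question is the order of vanishing of $\Fitt_j(F)$ along $C_i$. This gives the first assertion. It also gives $\Fitt_j(F)\subseteq\cO(-\sum_{l>j}X_l)$ in any family of type $\lambda$ with reduced base.

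Equality at $p$ for all $j$ is an open condition, and it holds if $F$ is split at $p$. Conversely, it says that all ideals of minors of a presentation of $F_p$ are principal. Then one entry divides all the others, and by induction the matrix can be made diagonal, with the equations of the $X_j$ as its non-invertible entries.
\end{proof}

\subsection{Tame sheaves}\label{S:tame}
For $F\in\M_X^\lambda$, define $e=e(F)\in\Z^{\Col_\lambda}$ by the triangular system
$$\chi(F_{bC_i})=\chi_e\big(\{(i,1),\dots,(i,b)\}\big),\qquad1\leq b\leq\lambda^i_1 .$$
This is a constructible function of $F$. Let $T_e$ be the set of tame sheaves with $e(F)=e$, and let $Z_{\lambda,e}$ be its closure in $\M^\lambda_X$.

\begin{prop}\label{P:tame}
The set $T_e$ is non-empty if and only if $e$ is dominant. In that case it is irreducible of dimension $d_\lambda$, and its sheaves have Euler characteristic $\chi_e(\Col_\lambda)$. The locus of non-tame sheaves has dimension less than $d_\lambda$.
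\end{prop}

\begin{proof}
Put $E=E_\lambda(N)$. For $F$ in a bounded family and $N\gg0$, the sheaf $\sHom(F,E)$ is globally generated and has no $H^1$. A general map $F\to E$ is then an isomorphism at any given finite set of points where $F$ is split. So it is injective, with cokernel $Q$ of finite length. If $F$ is tame, the support of $Q$ misses $\Sigma$.

\emph{Step 1: irreducibility.} Suppose that the support of a finite length quotient $Q$ of $E$ misses $\Sigma$. Let $\nu_{i,a}$ be the number of Jordan blocks of size $a$ of a local equation $y$ of $C_i$, acting on the part of $Q$ supported on $C_i$. Only sizes $a\leq\lambda^i_1$ occur. The kernel $F$ of $E\to Q$ is tame, and
$$\chi(F_{bC_i})=\chi(E_{bC_i})-\sum_a\min(a,b)\,\nu_{i,a}.$$
Using $\chi(\cO_{Y+Y'})=\chi(\cO_Y)+\chi(\cO_{Y'})-Y\cdot Y'$, we find that $e=e(F)$ is given by
\begin{equation}\label{E:e}
e_{i,b}=h(i,b)\,\chi(\cO_{C_i}(N))-\sum_{a\geq b}\nu_{i,a},
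\end{equation}
and that $\chi(F)=\chi_e(\Col_\lambda)$. So $e$ is dominant, and $\nu$ is determined by $e$ and $N$. Conversely, for $e$ dominant and $N\gg0$, the solution $\nu$ of \eqref{E:e} is non-negative.

Call $Q$ \emph{standard} if it is a sum of modules $\cO_{S,p}/(x,y^a)$ at distinct points $p\in X\setminus\Sigma$, where $x,y$ are local coordinates with $y$ as above. The standard sheaves with given $\nu$ form an irreducible stack of dimension $0$, because each summand depends on $a$ parameters and has $a$-dimensional automorphism group.

They are dense among all $Q$ with Jordan type $\nu$. Indeed, in \'etale coordinates $Q$ is a pair of commuting matrices $(x,y)$. We may fix $y$ and move $x$ in its centralizer, a linear space whose general element has as many distinct eigenvalues as $y$ has blocks.

The number $r=\dim\Hom(E,Q)=\sum_{i,a,j}\min(a,\lambda^i_j)\,\nu_{i,a}$ depends only on $\nu$. Hence the locus $\mathcal S_\nu\subset\Quot(E)$ of quotients of Jordan type $\nu$ is open in a vector bundle of rank $r$ over an irreducible stack of dimension $0$. It is non-empty, since $\cO_{X_1}(N)$ surjects onto a standard $Q$. So $\mathcal S_\nu$ is irreducible of dimension $r$. It maps to $T_e$, and any two points of $T_e$ lie in its image for $N\gg0$. Thus $T_e$ is irreducible.

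\emph{Step 2: dimension.} Let $Q=E/F$ now be any quotient of finite length. The sheaf $\sExt^1(E,E)$ is a sum of line bundles on the curves $X_j$, so it is pure. Therefore we have an exact sequence
$$0\to\sEnd\,E\to\sHom(F,E)\to\sExt^1(Q,E)\to0 .$$
Since $\chi(Q,E)=0$ and $\Hom(Q,E)=0$, Serre duality shows that the last term has length $r=\dim\Hom(E,Q)$. Hence $\chi(\sHom(F,E))=r-d_\lambda$.

Let $\mathcal W\subseteq\M_X^\lambda$ be irreducible, locally closed and of finite type, and let $N\gg0$. After shrinking $\mathcal W$ we may assume that $r$ is constant. The injections $F\to E$ with $F\in\mathcal W$ form a constructible subset $\mathcal W'\subseteq\Quot(E)$, with
$$\dim\mathcal W'=\dim\mathcal W+r-d_\lambda .$$

The stack of modules of length $n>0$ supported at a given point of $S$ has dimension at most $-1$. Indeed, there are finitely many nilpotent orbits for $y$, and $x$ lies in a proper closed subset of the centralizer of $y$. So the stack of sheaves of finite length with support in $X$ has dimension at most $0$, and those whose support meets $\Sigma$ form a locus of dimension at most $-1$.

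The fibres of $\mathcal W'$ over this stack have dimension at most $r$. Thus $\dim\mathcal W\leq d_\lambda$, with strict inequality if $\mathcal W$ consists of non-tame sheaves. If $\mathcal W$ is open in $T_e$, then $\mathcal W'$ contains a non-empty open subset of $\mathcal S_\nu$, and equality holds.
\end{proof}

\subsection{Density of tame sheaves}

\begin{prop}\label{P:dense}
Tame sheaves are dense in $\M_X^\lambda$.
\end{prop}

\begin{proof}
A general pencil of sufficiently ample curves on $S$ has no base point on $X$, and none of its members is singular at a point of $X$. It defines a finite flat morphism $\pi:X\to\PP^1$ of degree $\ell\geq2$ with curvilinear fibres. So the algebra $\pi_*\cO_X$ is locally generated by one element.

Let $R$ be the stack of triples $(F,t,F_\bullet)$, where $F\in\M^\lambda_X$, $t\in\PP^1$, and
$$F=F_0\supset F_1\supset\dots\supset F_\ell=F(-\pi^{-1}t)$$
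is a chain of subsheaves with quotients of length one. Extend the chain by $F_{j+\ell}=F_j(-\pi^{-1}t)$. Shifting the indices is an automorphism of $R$.

The morphism $R\to\M_X^\lambda\times\PP^1$ is representable and proper. The Springer fibre of a nilpotent matrix with blocks $a_1\geq a_2\geq\cdots$ has dimension $\sum(j-1)a_j$, see \cite{Spa}. So if $F$ is split along $\pi^{-1}t$, the fibre of $R$ over $(F,t)$ has dimension
$$\kappa:=\sum_j(j-1)\deg(X_j\to\PP^1).$$

For $p\in\Sigma$, let $\cN_p\subset\M^\lambda_X$ be the closed locus of sheaves which are not split at $p$. Let $R'$ be one of the following: the stack $R$; its fibre $R_t$ over a point $t$; or the part of $R_t$ lying over $\cN_p$, where $t\neq\pi(p)$.

\underline{Claim:} $R'$ has the same local dimension at $(F,t,F_\bullet)$ and $(F',t,F'_\bullet)$ whenever $F$ and $F'$ agree outside $\pi^{-1}t$.

Since $R'$ is preserved by the shift, consider first two points $z,z'$ whose chains differ only in one term $F_j$, with $0<j<\ell$. Forgetting this term embeds $R'$ in the $\PP^1$-bundle of lines in $F_{j-1}/F_{j+1}$. There it is locally defined by one equation, which says that the line is preserved by the generator of $\pi_*\cO_X$.

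Let $Y$ be a component of $R'$ through $z$, with image $B$ in the base of this bundle. If $\dim B<\dim Y$, then $Y$ is the whole bundle over $B$, and it contains $z'$. Otherwise, the preimage of $B$ in $R'$ has dimension at least $\dim B=\dim Y$ at $z'$. By symmetry, the local dimensions at $z$ and $z'$ agree.

In general, let $w(j)$ be the largest $l$ with $F_j\cap F'_l\not\subseteq F_{j+1}$. This is the relative position of two periodic lattice chains, an affine permutation of $\Z$. If $w(j-1)>w(j)$, replace $F_j$ by the $\cO_X$-submodule $F_{j+1}+(F_{j-1}\cap F'_{w(j-1)})$, and do the same for its translates. This exchanges $w(j-1)$ and $w(j)$, and so lowers the length of $w$. After finitely many steps the chains differ by a shift. The Claim follows.

Any $F$ agrees outside $\pi^{-1}t$ with a sheaf which is split along $\pi^{-1}t$: glue $F$ to $E_\lambda$ by an isomorphism on a dense open set. The Claim and Proposition~\ref{P:tame} give $\dim R_t\leq d_\lambda+\kappa$ for all $t$. For $t\neq\pi(p)$, they bound the dimension of the part of $R_t$ over $\cN_p$ by $d_\lambda-1+\kappa$. Therefore
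\begin{equation}\label{E:bad}
\text{the part of $R$ lying over $\textstyle\bigcup_{p\in\Sigma}\cN_p$ has dimension at most }d_\lambda+\kappa .
\end{equation}

We show that $F$ is a limit of tame sheaves by induction on the number of points of $\Sigma$ where it is not split. Let $p$ be such a point and $t=\pi(p)$. Choose $F'$ split along $\pi^{-1}t$ and equal to $F$ elsewhere. By induction, $F'$ lies in some $Z_{\lambda,e}$.

By Lemma~\ref{L:open}, the fibres of $R$ have dimension $\kappa$ over a neighbourhood of $(F',t)$ in $Z_{\lambda,e}\times\PP^1$. By properness, $R$ has dimension at least $d_\lambda+1+\kappa$ at some point over $(F',t)$. By the Claim, a component of $R$ of at least this dimension passes through a point over $(F,t)$. By \eqref{E:bad}, its general point lies over a tame sheaf.
\end{proof}

\begin{proof}[Proof of Theorem B]
Part (i) follows from Propositions~\ref{P:tame} and \ref{P:dense}, as the sets $T_e$ are disjoint and constructible.

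For (ii), let $C_i$ be a multiple component with $K\cdot C_i<0$. Then $C_i^2\geq0$ by the hypothesis and adjunction, so the curve $m_iC_i$ satisfies \eqref{E:pos}. By (i), its sheaves of type other than $(m_i)$ form a locus of dimension less than $p_a(m_iC_i)-1$. By Proposition~\ref{P:def}(i), those of type $(m_i)$ are dense in $\M_{m_iC_i}$.

Every $F\in\M_X$ is an iterated extension of sheaves in the stacks $\M_{m_iC_i}$. Between pure sheaves with no common component, $\Hom$ and $\Ext^2$ vanish. So these extensions form an iterated vector bundle over $\prod_i\M_{m_iC_i}$. Hence the sheaves of admissible type are dense in $\M_X$.

Finally, suppose that $Z_{\lambda,e}$ lies in the closure of $Z_{\lambda',e'}$, with both types admissible. Lemma~\ref{L:open} gives $\delta_\lambda\geq\delta_{\lambda'}$, so the two closures coincide and $(\lambda,e)=(\lambda',e')$.
\end{proof}

\section{Stability of the general sheaf}\label{S:stab}

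The goal of this section is Theorem C. We first produce semistable bundles on an integral curve. We then reduce the semistability of a sheaf on $X$ to that of bundles of this kind.

\subsection{Bundles glued from line bundles}
Let $C$ be an integral projective curve with $p_a(C)\geq1$.

\begin{lemma}\label{L:chain}
Let $n\geq1$ and $d$ be coprime, and let $p_1,\dots,p_{n-1}$ be distinct smooth points of $C$. For line bundles $M_1,\dots,M_n$, let
$$W=\ker\Big(\bigoplus_{j=1}^nM_j\to\bigoplus_{h=1}^{n-1}k(p_h)\Big),$$
where the map to $k(p_h)$ is non-zero exactly on $M_h$ and $M_{h+1}$. Fix the degrees so that $W_h:=W\cap(M_1\oplus\dots\oplus M_h)$ has Euler characteristic $\lfloor hd/n\rfloor$ for $1\leq h\leq n$. If the $M_j$ are general, then $W$ is stable.
\end{lemma}

\begin{proof}
We use induction on $n$, the case $n=1$ being clear. Write $(n,d)=(n',d')+(n'',d'')$ with $0<n'<n$ and $n'd-nd'=1$. No fraction with denominator less than $n$ lies strictly between $d'/n'$ and $d''/n''$. We have
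$$\Big\lfloor\frac{hd}n\Big\rfloor=\Big\lfloor\frac{hd'}{n'}\Big\rfloor\quad(h\leq n'),\qquad
\Big\lfloor\frac{(n'+h)d}n\Big\rfloor-d'=\Big\lfloor\frac{hd+1}n\Big\rfloor=\Big\lfloor\frac{hd''}{n''}\Big\rfloor\quad(h\leq n'').$$
So $W'=W_{n'}$ and $W''=W/W'$ are bundles of the same kind for $(n',d')$ and $(n'',d'')$. They are stable by induction.

Suppose that $W$ is not stable. It contains a stable subsheaf $G$ of rank less than $n$ and slope greater than $d/n$. The map $G\to W''$ is non-zero, so the slope of $G$ is at most $d''/n''$, hence equal to it. Thus $G\cong W''$ and $W\cong W'\oplus W''$.

The intersection of $W$ with the sum of the \emph{last} $h$ line bundles has Euler characteristic $d-\lceil(n-h)d/n\rceil=\lfloor hd/n\rfloor$. So the same argument applies with the order reversed, and gives a second decomposition $W\cong W'_*\oplus W''_*$. Comparing slopes, we get $W'\cong W'_*$.

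Up to fixed twists, the determinants of these two bundles are $\bigotimes_{j\leq n'}M_j$ and $\bigotimes_{j>n-n'}M_j$. Only the first involves $M_1$. Since $\dim\Pic C\geq1$, they are not isomorphic for general $M_j$, a contradiction.
\end{proof}

\begin{lemma}\label{L:interval}
Let $I_1,\dots,I_T$ be non-empty intervals in $\{1,\dots,n\}$ such that $\min I_t$ and $\max I_t$ are non-decreasing in $t$. Let $p_1,\dots,p_T$ be distinct smooth points of $C$. Let $\chi_1,\dots,\chi_n$ be integers, and put $s=(\sum\chi_j-T)/n$. Assume that $\chi_j\geq s+1$ for all $j$, and that
\begin{equation}\label{E:hall}
\#\{t:I_t\subseteq B\}\leq\sum_{j\in B}(\chi_j-s)\quad\text{for all }B\subseteq\{1,\dots,n\}.
\end{equation}
Take general line bundles $M_j$ with $\chi(M_j)=\chi_j$, and general maps $\bigoplus_{j\in I_t}M_j\to k(p_t)$. Then the kernel $W$ of $\bigoplus_jM_j\to\bigoplus_tk(p_t)$ is semistable.
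\end{lemma}

\begin{proof}
Put $a_j=\sum_{l\leq j}(\chi_l-s)$, so that $a_0=0$ and $a_n=T$. Let $I'_t$ be the set of $j$ for which the open intervals $(a_{j-1},a_j)$ and $(t-1,t)$ meet.

If $j>\max I_t$, then $I_1,\dots,I_t\subseteq\{1,\dots,j-1\}$, and \eqref{E:hall} gives $t\leq a_{j-1}$. Likewise $j<\min I_t$ gives $a_j\leq t-1$. Hence $I'_t\subseteq I_t$. Since semistability is open, we may specialize the $t$-th map so that it is non-zero exactly on the summands in $I'_t$.

As $a_j-a_{j-1}\geq1$, we have $I'_t=\{h,h+1\}$ if $t-1<a_h<t$, and the remaining $I'_t$ are singletons. Absorb the singletons by twisting the $M_j$. Then $M_h$ and $M_{h+1}$ are glued at one point if $hs\notin\Z$, and are not glued otherwise. Moreover
$$\chi(W_h)=\sum_{j\leq h}\chi_j-\lceil a_h\rceil=\lfloor hs\rfloor .$$
So $W$ is a direct sum of bundles of slope $s$ to which Lemma~\ref{L:chain} applies.
\end{proof}

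\subsection{Reduction to layers}
Let $F$ have type $\lambda$, and let $V$ be the sum of its stalks at the generic points $\eta_i$ of the $C_i$. It is a module over $\prod_i\cO_{S,\eta_i}$, and we write $y$ for a uniformizer in each factor. Saturated subsheaves of $F$ correspond to submodules $H\subseteq V$. Set $\chi(H):=\chi(F\cap H)$ and $\theta(H):=\theta(F\cap H)$. The function $\chi$ is supermodular:
\begin{equation}\label{E:super}
\chi(H)+\chi(H')\leq\chi(H\cap H')+\chi(H+H').
\end{equation}

Call a submodule \emph{invariant} if it is preserved by $\Aut V$. Since $k$ is infinite, it is then preserved by all endomorphisms. Using the projections onto the cyclic summands and the maps between them, one sees that the invariant submodules are the
$$U_\rho=\bigoplus_{i,j}(y^{\rho^i_j})/(y^{\lambda^i_j}),\qquad0\leq\rho^i_j-\rho^i_{j+1}\leq\lambda^i_j-\lambda^i_{j+1},$$
where $\rho^i_j=0$ for $j\gg0$. There are finitely many of them.

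A \emph{layer} is a pair $U\subsetneq U'$ of invariant submodules such that $U'/U$ is a vector space over some $k(C_i)$. It defines a torsion-free sheaf on $C_i$,
$$F[U,U']:=(F\cap U')/(F\cap U).$$
The layer is \emph{numerically semistable} if no invariant submodule between $U$ and $U'$ gives a subsheaf of larger slope.

\begin{prop}\label{P:reduce}
Suppose that $\theta(V)=0$ and that $\theta(U)\leq0$ for all invariant $U$. Suppose also that $F[U,U']$ is semistable for every numerically semistable layer. Then $F$ is $q$-semistable.
\end{prop}

\begin{proof}
The first step is a form of Langton's algorithm, as used in \cite{Sim2}. Consider the decreasing filtrations $(V^l)_{l\in\Z}$ by invariant submodules such that $yV^l\subseteq V^{l+1}$, $V^l=V$ for $l\ll0$ and $V^l=0$ for $l\gg0$. The powers of $y$ give one. The finite sums $\sum_l\theta(V^l)$ are non-positive and lie in a discrete set, so we can choose a filtration with maximal sum.

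Let $M=\bigoplus_lV^l/V^{l+1}$, with $y$ acting in degree one. A graded submodule $G\subseteq M$ is a sequence $V^{l+1}\subseteq G^l\subseteq V^l$ with $yG^l\subseteq G^{l+1}$. It has a dimension vector indexed by the pairs $(i,l)$. Put
$$\chi(G):=\sum_l\big(\chi(G^l)-\chi(V^{l+1})\big),$$
and define $\theta(G)$ in the same way. Then $\chi$ is supermodular, $\chi-\theta$ is a linear function of the dimension vector, and $\theta(0)=\theta(M)=0$.

Call $G$ invariant if all the $G^l$ are. In that case $(G^l)$ is one of our filtrations, so $\theta(G)\leq0$ by maximality. An arbitrary submodule $H\subseteq V$ defines $G^l=(H\cap V^l)+V^{l+1}$, and $\theta(H)\leq\theta(G)$ by \eqref{E:super}. It is therefore enough to prove the following, and to apply it to $0\subseteq M$.

\underline{Claim:} Let $G'\subseteq G''$ be invariant graded submodules, and let $\alpha$ be a real linear function of the dimension vector. Suppose that
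\begin{equation}\label{E:alpha}
\chi(G)-\chi(G')\leq\alpha(G/G')
\end{equation}
for all invariant $G$ between $G'$ and $G''$, with equality for $G''$. Then \eqref{E:alpha} holds for all $G$ between $G'$ and $G''$.

We use induction on the length of $G''/G'$. If $G''/G'$ is concentrated in one index $(i,l)$, the Claim is the hypothesis on layers.

Otherwise, choose $(i,l)$ in the support of $G''/G'$ with $l$ maximal. The corresponding summand is $G_1/G'$ for an invariant $G_1$. Choose a linear function $\beta$ with $\beta(G''/G')=0$ and $\beta(G_1/G')>0$. The real numbers $t$ for which $\alpha+t\beta$ satisfies the hypothesis of the Claim form a closed interval. It contains $0$ and is bounded below.

At an endpoint of this interval, equality holds for some invariant $G_0$ strictly between $G'$ and $G''$. By induction, the conclusion holds for $G'\subset G_0$ and for $G_0\subset G''$. Applying it to $G\cap G_0$ and $G+G_0$, and using supermodularity, we get the conclusion for $G'\subset G''$ at that endpoint. If the interval is bounded, the conclusion for $t=0$ follows by convexity.

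If the interval is unbounded above, then $\beta(G/G')\geq0$ for all invariant $G$. The same then holds for all $G$. Indeed, the submodules minimizing $\beta(G/G')$ are closed under sums, and the largest of them is invariant. So the conclusion at the left endpoint implies the conclusion at $t=0$.
\end{proof}

\subsection{The layers of a general sheaf}

\begin{proof}[Proof of Theorem C]
Take $N\gg0$ and $\nu$ as in \eqref{E:e}. Let $Q$ be standard of Jordan type $\nu$. Let $E=\bigoplus L_j$, where $L_j$ is a line bundle on $X_j$ with the multidegree of $\cO(N)$. Let $F$ be the kernel of a general map $\varphi:E\to Q$. As in \S\ref{S:tame}, $F$ is tame and $e(F)=e$. So $F\in Z_{\lambda,e}$.

\emph{Step 1: invariant quotients.} Let $p\in C_i$ be a point with $Q_p=k[y]/(y^a)$, and drop the superscript $i$. A generator of $L_j$ at $p$ is sent to $u_jy^{(a-\lambda_j)_+}$, where $u_j$ is a general unit and $z_+=\max(z,0)$. So the image of $E\cap U_\rho$ in $Q_p$ has colength
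$$\min_{j\geq1}\big(\rho_j+(a-\lambda_j)_+\big)=\rho_{h+1}+\min(\rho_h-\rho_{h+1},\,a-\lambda_{h+1}),\qquad h=h(i,a).$$
Here we used that the expression being minimized is non-increasing for $j\leq h$ and non-decreasing for $j\geq h+1$.

Let $A\subseteq\Col_\lambda$ consist of the first $\rho^i_h-\rho^i_{h+1}$ columns of each block $(i,h)$. The colength above is the number of $(i,b)\in A$ with $b\leq a$. Summing over $p$ and using \eqref{E:e}, we get
\begin{equation}\label{E:quot}
\chi(F/F\cap U_\rho)=\chi_e(A),\qquad\theta(F/F\cap U_\rho)=\chi_e(A)-q_A .
\end{equation}
Since $e$ is dominant, such a set $A$ minimizes $\chi_e$ among the sets with the same number of columns in each block. So \eqref{E:ineq} says exactly that $\theta(V)=0$ and that $\theta(U)\leq0$ for all invariant $U$.

If $Z_{\lambda,e}$ contains a semistable sheaf, then so does $T_e$, and the general member of $\mathcal S_\nu$ is semistable for $N\gg0$. Thus \eqref{E:ineq} is necessary.

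For the converse, take the $L_j$ general. By Proposition~\ref{P:reduce}, it suffices to show that each of the finitely many numerically semistable layers is semistable for general $(L_j,\varphi)$.

\emph{Step 2: description of a layer.} Let $U_{\rho'}\subset U_\rho$ be a layer on $C=C_i$. Then $\rho'=\rho+\mathbf 1_J$ on the component $i$, for a set $J$ of indices $j$. If $\#J=1$ there is nothing to prove, so we may assume that $p_a(C)\geq1$. We have $E[U_{\rho'},U_\rho]=\bigoplus_{j\in J}M_j$, where $M_j$ is a fixed twist of $L_j|_C$. The $M_j$ are general, because $\Pic X_j\to\Pic C$ is surjective on identity components.

Put $g_a(j)=\rho_j+(a-\lambda_j)_+$, and let $I(a)$ be the set of $j\geq1$ where $g_a$ is minimal. By Step 1 it is an interval. We have
\begin{equation}\label{E:diff}
g_a(j+1)-g_a(j)=\big((a-\lambda_{j+1})_+-(a-\lambda_j)_+\big)-(\rho_j-\rho_{j+1}).
\end{equation}
The first bracket is non-decreasing in $a$, so both ends of $I(a)$ are non-increasing in $a$.

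Let $p\in C$ be a point where $Q$ has length $a$. If $I(a)\not\subseteq J$, then $E\cap U_\rho$ and $E\cap U_{\rho'}$ have the same image in $Q_p$. If $I(a)\subseteq J$, the quotient of the two images is $k(p)$. The induced map $\bigoplus_{j\in J}M_j\to k(p)$ then has coefficient $u_j(0)$ for $j\in I(a)$, and coefficient $0$ for the other $j$.

List the points of the second kind as $p_1,\dots,p_T$, by decreasing $a$, and call their intervals $I_1,\dots,I_T$. The snake lemma gives
\begin{equation}\label{E:layer}
F[U_{\rho'},U_\rho]=\ker\Big(\bigoplus_{j\in J}M_j\to\bigoplus_tk(p_t)\Big).
\end{equation}
This is a general bundle of the form considered in Lemma~\ref{L:interval}.

\emph{Step 3: the inequalities.} Suppose that the layer is numerically semistable. Its slope $s$ is independent of $N$ by \eqref{E:quot}. So $\chi_j:=\chi(M_j)\geq s+1$ for $N\gg0$.

The first bracket in \eqref{E:diff} lies between $0$ and $\lambda_j-\lambda_{j+1}$. Hence, if $j\in I(a)$ and $j+1\notin I(a)$, then $\rho_j-\rho_{j+1}<\lambda_j-\lambda_{j+1}$. If $j\notin I(a)$ and $j+1\in I(a)$, then $\rho_j-\rho_{j+1}>0$. It follows that $\rho+\mathbf 1_{I_t}$ defines an invariant submodule for every $t$.

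Given $B\subseteq J$, let $B^\circ$ be the union of the $I_t$ contained in $B$. An intersection of invariant submodules is invariant, so $\rho+\mathbf 1_{B^\circ}$ defines one too. Apply \eqref{E:layer} to the corresponding quotient of our layer. Numerical semistability gives
$$\#\{t:I_t\subseteq B\}\leq\sum_{j\in B^\circ}(\chi_j-s)\leq\sum_{j\in B}(\chi_j-s).$$
This is \eqref{E:hall}, so the layer is semistable by Lemma~\ref{L:interval}.
\end{proof}

\section{Counting the irreducible components}\label{S:count}

It remains to count the dominant solutions of \eqref{E:ineq}. In this section $X$ is connected and satisfies $(\dagger)$, and $q$ is general. Then $\Gamma_\lambda$ is a connected graph, with non-negative numbers of edges, and $q_A\notin\Z$ for $\emptyset\neq A\subsetneq\Col_\lambda$.

Symmetric groups acting on sets of this kind also appear in \cite{MMP,RRT}. For irreducible $X$, an expression of the shape \eqref{E:c} occurs in Rodriguez Villegas' refinement of Kac polynomials \cite{RV}.

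\begin{prop}\label{P:count}
The group $W_\lambda$ has $c_\lambda(X)$ orbits on the set of all $e\in\Z^{\Col_\lambda}$ satisfying \eqref{E:ineq}.
\end{prop}

\begin{proof}
We apply Burnside's lemma. For blocks $v=(i,h)$ and $v'=(i',h')$, put $B_{vv'}=\min(h,h')\,C_i\cdot C_{i'}$. Then $b_v=\sum_{v'}B_{vv'}n_{v'}$. Put $\varepsilon=q_X+\#\{\text{edges of }\Gamma_\lambda\}$, so that the equality in \eqref{E:ineq} reads $\sum e_c=\varepsilon$.

Let $\sigma\in W_\lambda$. Index its cycles by $a$, and let the cycle $a$ have length $l_a$ and lie in the block $v(a)$. Put $g=\gcd(l_a)$, and let $r_v$ be the number of cycles in $v$. Collapsing the cycles gives a graph $\Gamma_\sigma$ with $l_al_{a'}B_{v(a)v(a')}$ edges between $a\neq a'$.

\emph{Step 1: fixed points.} Let $e$ be fixed by $\sigma$, with value $e_a$ on the cycle $a$. The function $A\mapsto\chi_e(A)-q_A$ is submodular. So it has a largest minimizer, which is a union of cycles. Hence \eqref{E:ineq} holds if and only if the vector
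$$u_a=l_ae_a-\binom{l_a}2B_{v(a)v(a)}$$
satisfies the conditions of Fact~\ref{F:nodal} on $\Gamma_\sigma$.

Vectors $u$ of this form with the correct sum exist if and only if $g\mid\varepsilon$. They then form a coset of the lattice of vectors of sum zero in $\bigoplus l_a\Z$. This lattice contains $\Lambda_{\Gamma_\sigma}$, and it has index $\prod l_a/g$ in the lattice of all vectors of sum zero. By Fact~\ref{F:nodal}, $\sigma$ has $g\,\tau(\Gamma_\sigma)/\prod l_a$ fixed points if $g\mid\varepsilon$, and none otherwise.

\emph{Step 2: spanning trees.} Divide the row $a$ of the Laplacian of $\Gamma_\sigma$ by $l_a$. This gives the operator
$$(\Delta\phi)_a=b_{v(a)}\phi_a-\sum_{a'}B_{v(a)v(a')}\,l_{a'}\phi_{a'} .$$
By the matrix-tree theorem, the product of its eigenvalues, with one zero omitted, is $\tau(\Gamma_\sigma)\sum l_a/\prod l_a$. On the functions supported in $v$ with $\sum l_a\phi_a=0$, it is multiplication by $b_v$. On the functions which are constant on each block, it is the analogous operator for a permutation with one cycle in each block. Therefore
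$$\frac{\tau(\Gamma_\sigma)}{\prod l_a}=\tau_\lambda\prod_v\frac{b_v^{\,r_v-1}}{n_v}.$$

\emph{Step 3: summation.} Let $R_d=\sum\zeta^\varepsilon$, the sum being over the primitive complex $d$-th roots of unity. Then $\sum_{d\mid g}R_d$ equals $g$ if $g\mid\varepsilon$, and $0$ otherwise.

For $d\mid n$, consider the permutations $\sigma\in\mathfrak S_n$ all of whose cycle lengths are divisible by $d$. With weight $b^{\#\text{cycles}}$, their exponential generating function is $(1-z^d)^{-b/d}$. This gives the polynomial identity
$$\frac1{n!}\sum_\sigma b^{\#\text{cycles}(\sigma)-1}=\frac1n\binom{(b+n)/d-1}{n/d-1}.$$
So the number of orbits is
$$\frac{\tau_\lambda}{\prod n_v^2}\sum_{d\mid\gcd(n_v)}R_d\prod_v\binom{(b_v+n_v)/d-1}{n_v/d-1}.$$

Let $d$ divide all the $n_v$. Then $d$ divides all the $m_i$, so it is prime to $q_X$ and $\sum\zeta^{q_X}=\mu(d)$. Modulo $d$, the number of edges of $\Gamma_\lambda$ is $\sum_v\binom{n_v}2B_{vv}$. Also $\zeta^{\binom n2}=(-1)^{(d-1)n/d}$ for $d\mid n$, and
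$$\sum_v\frac{n_v}dB_{vv}=\sum_i\frac{m_i}dC_i^2\equiv\frac{K\cdot X}d\pmod2 .$$
Hence $R_d=(-1)^{(d-1)K\cdot X/d}\mu(d)$, and we obtain \eqref{E:c}.
\end{proof}

\begin{proof}[Proof of Theorem A]
By $(\dagger)$, a multiple component of arithmetic genus zero has $K\cdot C\leq-2$. So Theorem B(ii) applies, and Theorem C applies to every admissible type. The irreducible components of $\J_X(q)$ therefore correspond to the pairs $(\lambda,e)$ with $\lambda$ admissible and $e$ a dominant solution of \eqref{E:ineq}. Such a component has dimension $d_\lambda+1=p_a(X)+\delta_\lambda$.

Each $W_\lambda$-orbit of solutions contains exactly one dominant vector. By Fact~\ref{F:nodal}, solutions exist, and they index the components of a fine compactified Jacobian of a nodal curve with dual graph $\Gamma_\lambda$. Together with Proposition~\ref{P:count}, this proves (i) and (ii).

The type with all $\lambda^i=(m_i)$ is admissible and has $\delta_\lambda=0$. All admissible types have $\delta_\lambda=0$ exactly when $K\cdot C\leq0$ for every multiple component $C$. This proves the first assertion of (iii).

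In that case $\dim\M_X=p_a(X)-1$ by Theorem B. Let $0<Y\leq X-X_{\red}$, and let $C$ be a component of $Y$. By $(\dagger)$, the numbers $C\cdot C_i$ are non-negative and not all zero. Since $X-Y\geq X_{\red}$, we get $C\cdot(X-Y-K)>0$. So \eqref{E:pos} holds, and Proposition~\ref{P:def}(ii) concludes the proof.
\end{proof}

\section{Examples}\label{S:ex}

We end by evaluating the formula in one case, and by showing the limits of Theorem A.

\begin{example}
Let $X=4C$, where $C$ is any integral curve with $C^2=2$. Formula \eqref{E:c} gives
$$\begin{array}{c|ccccc}
\lambda&(4)&(3,1)&(2,2)&(2,1,1)&(1,1,1,1)\\\hline
c_\lambda(X)&10&7&2&2&1\\
\delta_\lambda&0&K\cdot C&2K\cdot C&3K\cdot C&6K\cdot C
\end{array}$$
If $p_a(C)\leq1$, only the first type is admissible and $\J_X(q)$ has $10$ components. If $p_a(C)=2$, it has $22$ components of the same dimension, like the nilpotent cone of rank $4$ and genus $2$. If $p_a(C)\geq3$, it still has $22$ components, now of five different dimensions.
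\end{example}

\begin{example}
Reducedness does not extend to non-reduced curves. Let $X=2C$ with $K\cdot C\leq0$ and $C^2$ even and positive, and let $q_X$ be odd. Every line bundle on $X$ has even Euler characteristic. By Theorem A(iii), $\J_X(q)$ is nowhere smooth, hence nowhere reduced. Non-reduced components of nilpotent cones are studied in \cite{BF}.
\end{example}

\begin{example}\label{Ex:sharp}
Let $X=3C+D_1+D_2$, where $C$ is an elliptic curve with $C^2=-1$, and $D_1,D_2$ are disjoint curves with $C\cdot D_1=C\cdot D_2=1$. Such a configuration exists on the blow-up of $C\times\PP^1$ at a point. Give each component the weight $\chi/5$, where $\chi\in\{1,2\}$. This polarization is general. All three types are admissible, and Theorems B and C apply.

For the type $(1,1,1)$ along $C$, the graph $\Gamma_\lambda$ is a tree. So there is one component for either $\chi$.

For the type $(3)$, a column $c$ of $C$ has valence $-2+2=0$. The inequalities for $\{c\}$ and for its complement read $e_c\geq\chi/5$ and $e_c\leq\chi/5$. So there is no component.

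For the type $(2,1)$, let $u$ and $v$ be the columns of heights $2$ and $1$. They are joined to each other by $-1$ edges, and each is joined to each of $D_1,D_2$ by one edge. So we need $e_u+e_v+e_1+e_2=\chi+3$, with all four entries positive. For $\chi=1$ this forces $e=(1,1,1,1)$, which satisfies \eqref{E:ineq}. For $\chi=2$, the set $\{v,D_1,D_2\}$ forces $e_u=1$. The sets $\{u,D_1\}$ and $\{u,D_2\}$ then force $e_1,e_2\geq2$, and the sum exceeds $5$.

Thus $\J_X(q)$ has two irreducible components for $\chi=1$, and one for $\chi=2$.
\end{example}

\end{document}
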